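\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}

\begin{document}

\title{The law of a point process of Brownian excursions\\
can be read off from the small disks that it hits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Qian and Werner that the law of a
point process of planar Brownian excursions is determined by the law of its trace.
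The argument also shows that it is enough to observe the trace in an arbitrarily small open set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main result and plan of the proof}

Let $\Ub$ be the open unit disk. For distinct $x,y\in\partial\Ub$, write $P_{x,y}$ for the law of
the Brownian excursion from $x$ to $y$ in $\Ub$. Reversing time turns $P_{x,y}$ into $P_{y,x}$, so
an unordered pair $\{x,y\}$ specifies a law on unoriented paths.

Let $\Cc=(\{x_i,y_i\})_{i\in I}$ be a point process of such pairs, about which we assume only that
\begin{equation}\label{sum}
\sum_i |x_i-y_i|^2<\infty\quad\text{almost surely.}
\end{equation}
It need not be Poissonian, simple or finite, and it need not have any moments. Given $\Cc$, let
$\Ec=(E_i)_{i\in I}$ be independent unoriented Brownian excursions with these endpoints. The
\emph{trace} $\Tc$ of $\Ec$ is the closure of the union of their ranges. Our purpose is to give a
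simple proof of the main result of Qian and Werner \cite[Proposition~1]{QW}:

\begin{proposition}\label{main}
The law of $\Tc$ determines the law of $\Cc$, and therefore the law of $\Ec$.
\end{proposition}

For $r\in(0,1)$, let $\Cc_r$ consist of those pairs of $\Cc$ whose excursion meets the disk
$B=\{|z|\le r\}$. We will prove the following statement.

\begin{lemma}\label{mainlemma}
For each $r\in(0,1)$, the law of $\Tc$ determines the law of $\Cc_r$.
\end{lemma}

This implies Proposition~\ref{main}. Indeed, every excursion enters $\Ub$, so $\Cc_r$ increases to
$\Cc$ as $r\uparrow1$, and the Laplace functional of $\Cc_r$ converges to that of $\Cc$.

Here is the idea of the proof of the lemma. We look at the probability that $\Tc$ avoids $B$ and
hits small disks around $m$ given points $z_1,\dots,z_m$. To leading order, it is a sum over the
ways in which the excursions can share these $m$ visits (Sections~\ref{S3} and~\ref{S4}). An
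excursion that travels from $z_j$ to $z_k$ contributes a Green's function $G(z_j,z_k)$, which has a
logarithmic singularity on the diagonal, whereas all the other factors are real-analytic. Since a
logarithm is not a quotient of analytic functions, the sum determines the coefficient of each
product of Green's functions (Section~\ref{S5}). For $m=2n$, the coefficient of
$G(z_1,z_2)\cdots G(z_{2n-1},z_{2n})$ comes from $n$ different excursions that make two visits each.
It is a Poisson integral with one variable for each of their $2n$ endpoints, and inverting it gives
the law of $\Cc_r$ on the event that $\Cc_r$ has $n$ pairs. Asking $\Tc$ to avoid $B$ is what makes
all these quantities finite without any moment assumption.

\subsection*{Relation to earlier work}

Qian and Werner proved Proposition~\ref{main} in order to complete their description \cite{QW2} of
the clusters of the critical Brownian loop-soup: it is the step that identifies the excursions away
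from the outer boundary of a cluster as a Poisson point process. See \cite{LQW} for later
developments.

The proof in \cite{QW}, which is the only earlier one that we know of, confines the trace inside a
smaller disk to $n$ thin tubes. It uses the existence of Brownian cut points, and the absence of
double cut points \cite{BL}, to certify that each tube is crossed once. It then combines sharp
asymptotics in the tubes with an induction on $n$ and a second induction on the number of
intersections between the tubes. We keep from \cite{QW} the reduction to the finitely many
excursions that reach a smaller disk, and the idea of reading their law from the asymptotics of rare
events. Tubes and cut points are not needed here, and each $n$ is treated directly, whether or not
the pairs cross. We use only the strong Markov property and basic facts about harmonic functions.

The individual tools are classical. Hitting estimates for several small disks are familiar from the
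study of the Wiener sausage \cite{LG}. The chains of Green's functions that they produce are those
of Kac's moment formula, which is written out for excursions in \cite{Wu}. The measures $\nu_n$ below
are weighted Janossy measures \cite{DVJ}. The point of the present note is to separate the terms of
such a formula by their singularities. Green's functions are also used by Cai \cite{Cai}, in a
different way, to prove a uniqueness theorem for other random compact sets.

\section{Preliminaries}\label{S2}

From now on $r$ is fixed, $B=\{|z|\le r\}$ and $D=\Ub\setminus B$. We orient the pairs of $\Cc$ by
independent fair coins and give $E_i$ the law $P_{x_i,y_i}$. This does not change the law of $\Tc$.

We first recall some standard facts (see \cite{La,LW}). Let $\lambda$ be the uniform probability
measure on $\partial\Ub$, and put
\[
h(u,y)=\frac{1-|u|^2}{|u-y|^2},\qquad q(x,y)=\frac{|x-y|^2}{2}.
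\]
Let $G$ be the Green's function of $D$, normalized so that $G(\cdot,z)+\log|\cdot-z|$ is harmonic in
$D$. Let $H(z,x)\lambda(dx)$ be the harmonic measure in $D$ seen from $z$, restricted to
$\partial\Ub$. The kernel $H$ is positive and continuous on $D\times\partial\Ub$, and harmonic in
$z$. For distinct $x,y\in\partial\Ub$ and $z\in D$,
\begin{equation}\label{normal}
G((1-t)x,z)\sim t\,H(z,x),\qquad h((1-t)x,y)\sim t/q(x,y)\qquad\text{as }t\downarrow0.
\end{equation}

We write $\mathbf P_u$ and $\mathbf E_u$ for a Brownian motion $W$ started at $u\in\Ub$, and $P_{u,y}$
for its law when it is conditioned to leave $\Ub$ at $y$. The conditioned process is strong Markov.
Up to a stopping time $\tau$, on the event that $\tau$ precedes the exit from $\Ub$, its law has
density $h(W_\tau,y)/h(u,y)$ with respect to $\mathbf P_u$. For $u\in D$, it avoids $B$ with
probability $H(u,y)/h(u,y)$. The law $P_{x,y}$ is the weak limit of $P_{(1-t)x,y}$ as $t\downarrow0$.
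The probability of avoiding a closed disk in $\Ub$, or of visiting several such disks in a given
order, or both, passes to this limit, because a Brownian path that reaches a circle crosses it
immediately.

Let $p(x,y)$ be the $P_{x,y}$-probability of meeting $B$. Brownian motion from $(1-t)x$ reaches $B$
before $\partial\Ub$ with probability $\log(1-t)/\log r\sim t/\log(1/r)$, and $h$ is bounded above
and below by positive constants on $B\times\partial\Ub$. So \eqref{normal} gives $C=C(r)$ such that
\begin{equation}\label{pq}
C^{-1}q(x,y)\le p(x,y)\le C\,q(x,y).
\end{equation}
By \eqref{sum} and the Borel--Cantelli lemma, the number $\Nc$ of excursions that meet $B$ is finite.
As this holds for every $r$, a compact subset of $\Ub$ meets $\Tc$ if and only if it meets some $E_i$.

Write $p_i=p(x_i,y_i)$ and $q_i=q(x_i,y_i)$. For $n\ge1$, define a measure on $(\partial\Ub)^{2n}$ by
\begin{equation}\label{nu}
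\nu_n=\Eb\Bigg[\sum_{i_1,\dots,i_n\text{ distinct}} q_{i_1}\cdots q_{i_n}
\prod_{i\notin\{i_1,\dots,i_n\}}(1-p_i)\ \,
\delta_{(x_{i_1},y_{i_1},\dots,x_{i_n},y_{i_n})}\Bigg],
\end{equation}
and define its Poisson integral on $D^{2n}$ by
\[
F_n(u_1,v_1,\dots,u_n,v_n)=\int\prod_{l=1}^n H(u_l,x_l)H(v_l,y_l)\,d\nu_n(x_1,y_1,\dots,x_n,y_n).
\]
The function $F_n$ is unchanged when the pairs $(u_l,v_l)$ are permuted. Thanks to the fair coins, it
is also unchanged when some $u_l$ is exchanged with $v_l$.

\begin{lemma}\label{poisson}
Each measure $\nu_n$ is finite, each function $F_n$ is real-analytic on $D^{2n}$, and the sequence
$(F_n)_{n\ge1}$ determines the law of $\Cc_r$.
\end{lemma}

\begin{proof}
Replace $q_{i_1}\cdots q_{i_n}$ by $p_{i_1}\cdots p_{i_n}$ in \eqref{nu}. The resulting measure is
$n!$ times the law, restricted to $\{\Nc=n\}$, of the oriented pairs of $\Cc_r$ listed in uniformly
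random order. By \eqref{pq}, $\nu_n$ is therefore finite. Since $p/q$ is a fixed function, we also
see that $(\nu_n)_{n\ge1}$ determines the law of $\Cc_r$.

The integrand defining $F_n$ is harmonic on $D^{2n}\subset\mathbb R^{4n}$ and locally bounded,
uniformly in the $x_l,y_l$. Hence $F_n$ is harmonic, and so real-analytic.

It remains to recover $\nu_n$ from $F_n$. Fix $s\in(r,1)$. For $k\in\mathbb Z$, the harmonic function
in $D$ with boundary values $\xi^k$ on $\partial\Ub$ and $0$ on $\partial B$ takes the value $b_kx^k$
at the point $sx$, $x\in\partial\Ub$, where
\[
b_0=\frac{\log(s/r)}{\log(1/r)}>0,\qquad b_k=\frac{(s/r)^k-(r/s)^k}{r^{-k}-r^k}>0\quad(k\ne0).
\]
By reflection, $H(s\xi,x)=H(sx,\xi)$, and so $\int H(s\xi,x)\xi^k\lambda(d\xi)=b_kx^k$. It follows that
\[
\int F_n(s\xi_1,\dots,s\xi_{2n})\prod_{j=1}^{2n}\xi_j^{k_j}\lambda(d\xi_j)
=b_{k_1}\cdots b_{k_{2n}}\int x_1^{k_1}y_1^{k_2}\cdots x_n^{k_{2n-1}}y_n^{k_{2n}}\,d\nu_n .
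\]
Thus $F_n$ determines all the Fourier coefficients of $\nu_n$.
\end{proof}

\section{One excursion}\label{S3}

Fix distinct points $z_1,\dots,z_m\in D$. Let $B_j$ be the closed disk of radius $\eps$ around $z_j$,
with $\eps$ small enough for these disks to be disjoint and contained in $D$, and let
$L=\log(1/\eps)$. The symbols $o$ and $O$ refer to the limit $\eps\to0$.

A \emph{word} is a finite sequence of letters from $\{1,\dots,m\}$ in which consecutive letters are
different. The \emph{itinerary} of a path is the word, possibly empty, that lists the labels of the
disks $B_j$ as the path visits them, a label being recorded only when it differs from the previous
one. For a non-empty word $w=j_1\dots j_k$, we write
\[
z_w^-=z_{j_1},\qquad z_w^+=z_{j_k},\qquad G_w=G(z_{j_1},z_{j_2})\cdots G(z_{j_{k-1}},z_{j_k}),
\]
with $G_w=1$ when $k=1$. Let $\pi_w(x,y)$ be the $P_{x,y}$-probability of avoiding $B$ and having
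itinerary $w$. Let $\pi_{\ge k}(x,y)$ be the $P_{x,y}$-probability of avoiding $B$ and having an
itinerary with at least $k$ letters.

\begin{lemma}\label{one}
For each $k\ge1$ and each word $w$ with $k$ letters, uniformly in $x\ne y$,
\[
\pi_{\ge k}(x,y)=O\big(q(x,y)L^{-k}\big),\qquad
\pi_w(x,y)=q(x,y)L^{-k}\big(H(z_w^-,x)\,G_w\,H(z_w^+,y)+o(1)\big).
\]
\end{lemma}

\begin{proof}
The function $G(\cdot,z_j)$ is bounded and harmonic in $D\setminus B_j$. It vanishes on $\partial D$
and equals $L+O(1)$ on $\partial B_j$. By optional stopping, uniformly in $u\in D\setminus B_j$,
\begin{equation}\label{hit}
\mathbf P_u(W\text{ hits }B_j\text{ before leaving }D)=(1+o(1))\,G(u,z_j)/L .
\end{equation}
Let $w=j_1\dots j_k$. Let $\tau_1$ be the hitting time of $B_{j_1}$, let $\tau_{l+1}$ be the first
hitting time of $B_{j_{l+1}}$ after $\tau_l$, and let $\zeta$ be the exit time from $D$. Let $V_w$ be
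the event that the path avoids $B$ and visits $B_{j_1},\dots,B_{j_k}$ in this order, other visits
being allowed. For $u\in D$ outside the small disks,
\[
P_{u,y}(V_w)=\frac{\mathbf E_u\big[H(W_{\tau_k},y)\,;\,\tau_k<\zeta\big]}{h(u,y)}
=(1+o(1))\,\frac{G(u,z_w^-)\,G_w\,H(z_w^+,y)}{L^k\,h(u,y)},
\]
uniformly in $u$ and $y$. For the second equality, we applied the strong Markov property at
$\tau_{k-1},\dots,\tau_1$ together with \eqref{hit}. We also used that moving a point of $B_j$ to
$z_j$ changes $H(\cdot,y)$, and $G(\cdot,z_{j'})$ for $j'\ne j$, by a factor $1+o(1)$. Take
$u=(1-t)x$ and let $t\downarrow0$. By \eqref{normal}, uniformly in $x\ne y$,
\[
P_{x,y}(V_w)=(1+o(1))\,q(x,y)L^{-k}H(z_w^-,x)\,G_w\,H(z_w^+,y).
\]
Summing over the finitely many words with $k$ letters gives the bound on $\pi_{\ge k}$. On $V_w$,
the itinerary either equals $w$ or is longer, so that $0\le P_{x,y}(V_w)-\pi_w(x,y)\le\pi_{\ge k+1}(x,y)$.
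This gives the estimate for $\pi_w$.
\end{proof}

\section{Several excursions}\label{S4}

Consider the event, measurable with respect to the trace,
\[
A_\eps=\{\Tc\cap B=\emptyset,\ \text{ and }\ \Tc\cap B_j\ne\emptyset\text{ for all }j\le m\}.
\]
By a \emph{partition into words}, we mean an unordered set $\{w_1,\dots,w_n\}$ of non-empty words
that together use each of the letters $1,\dots,m$ exactly once.

\begin{lemma}\label{several}
As $\eps\to0$, $L^m\,\Pb(A_\eps)$ converges to
\begin{equation}\label{rho}
\rho_m(z_1,\dots,z_m)=\sum_{\{w_1,\dots,w_n\}}
F_n\big(z_{w_1}^-,z_{w_1}^+,\dots,z_{w_n}^-,z_{w_n}^+\big)\,G_{w_1}\cdots G_{w_n},
\end{equation}
where the sum is over all partitions into words, with any number $n$ of words.
\end{lemma}

For instance, $\rho_2(z_1,z_2)=F_2(z_1,z_1,z_2,z_2)+2F_1(z_1,z_2)G(z_1,z_2)$.

\begin{proof}
Let $\ell$ be the total number of letters in the itineraries of all the excursions. Suppose that
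$A_\eps$ holds and $\ell>m$. Then there are positive integers with $k_1+\dots+k_n=m+1$, and distinct
indices $i_1,\dots,i_n$, such that the itinerary of $E_{i_l}$ has at least $k_l$ letters for each $l$.
Moreover, all the excursions avoid $B$. The excursions are independent given their endpoints, so a
union bound, Lemma~\ref{one} and \eqref{nu} give
\[
\Pb(A_\eps,\ \ell>m)=O(L^{-m-1})\sum_{n\le m+1}\nu_n\big((\partial\Ub)^{2n}\big)=o(L^{-m}).
\]

The event $A_\eps\cap\{\ell\le m\}$ is the disjoint union, over all partitions into words, of the
events that $\Tc$ avoids $B$ and that the non-empty itineraries are exactly $w_1,\dots,w_n$. Such an
event has probability
\[
\Eb\Bigg[\sum_{i_1,\dots,i_n\text{ distinct}}\ \prod_{l=1}^n\pi_{w_l}(x_{i_l},y_{i_l})
\prod_{i\notin\{i_1,\dots,i_n\}}\big(1-p_i-\pi_{\ge1}(x_i,y_i)\big)\Bigg].
\]
The last product is at most the corresponding product of the $1-p_i$. It converges to that product
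almost surely, because $\sum_i\pi_{\ge1}(x_i,y_i)=O(L^{-1}\sum_iq_i)\to0$ by \eqref{sum}. After
multiplication by $L^m$, each summand is thus bounded by a constant times the corresponding weight
in \eqref{nu}, by Lemma~\ref{one}. Since $\nu_n$ is finite, dominated convergence applies, and the
limit is
\[
\int\prod_{l=1}^n H(z_{w_l}^-,x_l)\,G_{w_l}\,H(z_{w_l}^+,y_l)\,d\nu_n .
\]
This is the term of \eqref{rho} indexed by $\{w_1,\dots,w_n\}$.
\end{proof}

\section{Separating the terms}\label{S5}

We now let the points $z_j$ vary. For a set $\Gamma$ of two-element subsets of $\{1,\dots,m\}$, put
$G_\Gamma=\prod_{\{j,k\}\in\Gamma}G(z_j,z_k)$. These products are linearly independent over the
analytic functions:

\begin{lemma}\label{logs}
Let $S$ be a set of two-element subsets of $\{1,\dots,m\}$, and let $(a_\Gamma)_{\Gamma\subset S}$ be
real-analytic functions on $D^m$. If $\sum_{\Gamma\subset S}a_\Gamma G_\Gamma=0$ at all $m$-tuples of
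distinct points, then every $a_\Gamma$ is identically zero.
\end{lemma}

Before proving this, we use it to conclude.

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
To a partition into words, associate the set $\Gamma$ of pairs of letters that are adjacent in one of
its words. No letter is used twice, so $G_{w_1}\cdots G_{w_n}=G_\Gamma$. Grouping the terms of
\eqref{rho} accordingly gives $\rho_m=\sum_\Gamma a_\Gamma G_\Gamma$, where each $a_\Gamma$ is
real-analytic on all of $D^m$ by Lemma~\ref{poisson}. If two point processes have traces with the same
law, then they have the same $\rho_m$ by Lemma~\ref{several}. By Lemma~\ref{logs}, they have the same
coefficients $a_\Gamma$.

Take $m=2n$ and $\Gamma=\{\{1,2\},\{3,4\},\dots,\{2n-1,2n\}\}$. The partitions associated with this
$\Gamma$ are obtained by writing each of its $n$ pairs as a word, in either order. By the symmetry of
$F_n$,
\[
a_\Gamma(z_1,\dots,z_{2n})=2^nF_n(z_1,\dots,z_{2n}).
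\]
So the law of $\Tc$ determines every $F_n$, and by Lemma~\ref{poisson} it determines the law of $\Cc_r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{logs}]
If $S$ is empty, the claim follows by continuity. Otherwise, choose $\{j,k\}\in S$ and write the sum as
$\alpha+\beta\,G(z_j,z_k)$, where $\alpha$ and $\beta$ are sums of the same kind for
$S\setminus\{\{j,k\}\}$. It is enough to show that $\beta=0$ at all $m$-tuples of distinct points:
the same is then true of $\alpha$, and we conclude by induction on the size of $S$.

Freeze all the variables except $z_j$, at distinct values. Then $\alpha$ and $\beta$ are
real-analytic functions of $z_j$ on the connected open set $D\setminus\{z_l:l\ne j,k\}$, which
contains $z_k$. Suppose that $\beta$ is not identically zero there. Its Taylor series at $z_k$ is then
non-zero, so there is a unit vector $v$ for which the Taylor series of $t\mapsto\beta(z_k+tv)$ at $0$
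is non-zero. For small $t>0$,
\[
\log(1/t)+O(1)=G(z_k+tv,z_k)=-\frac{\alpha(z_k+tv)}{\beta(z_k+tv)} .
\]
But as $t\downarrow0$, a quotient of convergent power series either stays bounded or has modulus at
least a positive constant times $1/t$. This is a contradiction.
\end{proof}

The proof of Proposition~\ref{main} is now complete.

\section{Some comments on local observations of the trace}\label{S6}

The events $A_\eps$ involve only a small part of the trace, and this leads to a stronger statement.
The one extra ingredient is the classical fact that an independent thinning determines the law of a
point process, whose proof we include.

\begin{proposition}\label{local}
For any non-empty open set $O\subset\Ub$, the law of $\Tc\cap O$ determines the law of $\Cc$.
\end{proposition}

\begin{proof}
M\"obius automorphisms of $\Ub$ preserve \eqref{sum} and map Brownian excursions to time-changed
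Brownian excursions. We may therefore assume that $O$ contains $\{|z|<R\}$ for some $R>0$. Fix $r<R$
and let $D'=\{r<|z|<R\}$. For points $z_j\in D'$ and small $\eps$, the event $A_\eps$ depends only on
$\Tc\cap O$. The proof of Lemma~\ref{logs} applies unchanged to functions on $(D')^m$, so the law of
$\Tc\cap O$ determines each $F_n$ on $(D')^{2n}$. Choosing $s\in(r,R)$ in the proof of
Lemma~\ref{poisson}, we obtain the law of $\Cc_r$ for this one value of $r$.

Let $f$ be a measurable function on unordered pairs, with values in $[0,1]$, that vanishes whenever
$|x-y|$ is less than some positive constant. Put
\[
\varphi(t)=\Eb\Big[\prod_{\{x,y\}\in\Cc}\big(1-tf(x,y)\big)\Big].
\]
By \eqref{sum}, only finitely many factors differ from $1$. Each of them has modulus at most $1$ when
$|t-1|\le1$, so $\varphi$ is holomorphic in the disk $\{|t-1|<1\}$. For small $t>0$ we have $tf\le p$
by \eqref{pq}, and conditioning on $\Cc$ shows that
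\[
\varphi(t)=\Eb\Big[\prod_{\{x,y\}\in\Cc_r}\Big(1-t\,\frac{f(x,y)}{p(x,y)}\Big)\Big].
\]
Hence the law of $\Cc_r$ determines $\varphi$ on an interval, and therefore determines $\varphi(1)$.
As $f$ varies, these values form the generating functional of $\Cc$, which characterizes its law.
\end{proof}

Finally, $\Tc\cap O$ is the support in $O$ of the total occupation measure of the excursions. The law
of this measure, restricted to any non-empty open set, therefore also determines the law of $\Ec$.

\end{document}
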